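\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\begin{document}

\title{\bf Neutrino mass ratio and a four-parameter lepton model from the eclectic flavor group $\Delta(27)\rtimes S_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the vacuum alignment problem for a lepton model with the eclectic flavor group $\Delta(27)\rtimes S_3$. Cubic driving terms force two triplet flavons either to be orthogonal or to enclose an angle of $45^\circ$, independently of the couplings. With a Dirac pair of right-handed neutrinos, the second case gives $m_1=0$ and $\Delta m^2_{21}/\Delta m^2_{31}=17-12\sqrt2$, in agreement with JUNO. We then construct a model in which the $F$-term equations fix all flavons and the modulus at an isolated vacuum. Its lepton mass matrices contain only four real parameters: the three charged lepton masses and the neutrino mass scale. In this vacuum $\sin^2\theta_{12}=0.305$, $\sin^2\theta_{13}=0.0222$, $\sin^2\theta_{23}=0.522$ and $\delta_{CP}=195^\circ$. All six oscillation parameters lie within the $1\sigma$ ranges of two global fits of December 2026. K\"ahler corrections start at second order in the flavons.
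\end{abstract}

\section{Introduction}

Lepton masses and mixing parameters are inputs of the standard model with massive neutrinos, and a theory of flavor should reduce their number. This task has become harder with the JUNO measurements~\cite{JUNO}. Both mass splittings are now known to about one percent, $\sin^2\theta_{12}$ is known to two percent, and normal ordering (NO) is preferred~\cite{NuFIT,Bari}.

Modular symmetry~\cite{Feruglio} leads to economical models. The minimal model of Ref.~\cite{DLY} describes the lepton sector with six real parameters. However, modular invariance leaves the K\"ahler potential largely free, so such predictions rely on an assumption about the kinetic terms~\cite{CRR}. An eclectic flavor group (EFG) removes this freedom at leading order by combining the modular symmetry with a traditional flavor symmetry~\cite{NRV1,NRV2}.

Several eclectic lepton models are known. A string-derived one was given in Ref.~\cite{Baur}. In the bottom-up approach, Li and Ding worked out the EFG $\Delta(27)\rtimes S_3$ and built a model with eight real parameters~\cite{LD}. A model with $Q_8\rtimes S_3$ has seven~\cite{Q8}. The smallest number we know of is five, reached with $\Delta(27)\rtimes T'$ when generalized CP and $\Re\tau=0$ are imposed~\cite{Tp}. That model predicts a maximal Dirac phase, which is allowed but lies outside the present $1\sigma$ ranges for NO. In these models the vacuum expectation values (VEVs) of the flavons and of the modulus $\tau$ are inputs, and Ref.~\cite{LD} explicitly leaves their determination open. Flavon alignment has been obtained for the direct product $A_4\times\Gamma_3$~\cite{quasi}, and eclectic symmetries without flavons are studied in Ref.~\cite{FM}.

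A second motivation is empirical. Alikhanov~\cite{Alikhanov} noticed the relation
\begin{equation}\label{eq:emp}
\frac{\sqrt{\Delta m^2_{31}}+\sqrt{\Delta m^2_{21}}}{\sqrt{\Delta m^2_{31}}-\sqrt{\Delta m^2_{21}}}=\sqrt2\,,
\end{equation}
whose left-hand side is $1.4143^{+0.0036}_{-0.0038}$ with the JUNO data. He asked for a derivation in field theory, and we are not aware of one.

In this work we obtain two results with the group of Ref.~\cite{LD}. First, we derive Eq.~\eqref{eq:emp} from the geometry of the $\Delta(27)$ vacua. Second, we construct a model with a dynamically determined vacuum, modulus included, whose mass matrices have four real parameters. No CP symmetry is assumed. Neutrino mass matrices with a single free scale have been proposed before with traditional flavor symmetries~\cite{KN,KHS}. They lead to trimaximal mixing with $\sin^2\theta_{12}\simeq0.318$ or $0.341$, while the global fit gives $0.3039^{+0.0054}_{-0.0055}$~\cite{NuFIT}.

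We use several known tools: driving fields~\cite{AF}, alignment by orthogonality~\cite{AKLS}, a stabilizer field coupled to modular forms~\cite{stab}, and the seesaw mechanism with one heavy Dirac pair~\cite{Gavela}.

Section~\ref{sec:group} collects the multiplets and invariants that we need. The mass ratio is derived in section~\ref{sec:ratio}. The model, its vacuum and its predictions are presented in section~\ref{sec:model}, and we conclude in section~\ref{sec:concl}. Appendix~\ref{app:iso} proves that the vacuum is isolated, and Appendix~\ref{app:diag} treats the effect of the muon and electron masses on the mixing.

\section{Eclectic flavor group $\Delta(27)\rtimes S_3$}\label{sec:group}

We take the representations from Ref.~\cite{LD}, and abbreviate its $\bm{1^0_{0,0}}$, $\bm{1^1_{0,0}}$, $\bm{3^0}$, $\bm{\bar3^0}$ as $\bm1$, $\bm{1'}$, $\bm3$, $\bm{\bar3}$. The generators are $A,B$ for $\Delta(27)$ and $S,T$ for the modular group $\Gamma_2\cong S_3$. A field of weight $k$ transforms with the automorphy factor $(c\tau+d)^{-k}$. Let $\omega=e^{2\pi i/3}$, and let $P_{ij}$ exchange the $i$th and $j$th components. On $\bm3$,
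\begin{equation}
A=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad B=\text{diag}(1,\omega,\omega^2),\qquad S=P_{23},\qquad T=P_{12}\,.
\end{equation}
The representation $\bm{\bar3}$ is the complex conjugate, and $w\cdot x=\sum_iw_ix_i$ is the only $\Delta(27)$ invariant in $\bm{\bar3}\otimes\bm3$. On $\bm{1'}$ we have $A=B=1$ and $S=T=-1$. On $\bm{2_{1,0}}$ we have $A=1$ and $B=\text{diag}(\omega,\omega^2)$, while $S$ and $T$ both exchange the two components.

The doublet $\bm{2_0}$ is invariant under $\Delta(27)$. We write it as $(x_+,x_-)$, where $x_\pm=x_1\pm ix_2$ in the basis of Ref.~\cite{LD}. The sextet $\bm6=\bm3\otimes\bm{2_0}$ is then a pair $(x_+,x_-)$ of $\Delta(27)$ triplets with
\begin{equation}\label{eq:six}
S:(x_+,x_-)\to(\omega^2P_{23}x_-,\ \omega P_{23}x_+),\qquad T:(x_+,x_-)\to(P_{12}x_-,\ P_{12}x_+)\,.
\end{equation}
Dropping the $P_{ij}$ gives the action on $\bm{2_0}$. On both representations,
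\begin{equation}\label{eq:C}
A^{-1}ST:(x_+,x_-)\to(\omega^2x_+,\ \omega x_-)\,.
\end{equation}

\subsection{Modular forms and sextet couplings}

The modular forms of level 2 are the polynomials in two forms of weight 2~\cite{KTT,LD},
\begin{equation}\label{eq:q}
Y_1=\tfrac18+3q+3q^2+\dots,\qquad Y_2=\sqrt3\,q^{1/2}(1+4q+6q^2+\dots),\qquad q=e^{2\pi i\tau}.
\end{equation}
The combinations $Y_\pm=Y_1\pm iY_2$ form a $\bm{2_0}$. At weight 4 there is a singlet $Y_+Y_-$ and a doublet $(Y_-^2,Y_+^2)$.

The ratio $z=Y_+/Y_-$ is a Hauptmodul of $\Gamma(2)$. This group has no elliptic points, so $dz/d\tau\neq0$ in the upper half plane. On the imaginary axis $Y_{1,2}$ are real, and
\begin{equation}\label{eq:z}
z=e^{i\vartheta},\qquad \tan(\vartheta/2)=Y_2/Y_1\,.
\end{equation}
The angle $\vartheta$ decreases from $\pi/3$ at $\tau=i$ to $0$ at $\tau=i\infty$.

For $w\sim\bm{\bar3}$ and $x\sim\bm6$, the $\Delta(27)$ invariants $w\cdot x_\pm$ form a single $\bm{2_0}$. Hence at each of the weights 2 and 4 there is exactly one contraction into $\bm1$ (upper sign) and one into $\bm{1'}$ (lower sign):
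\begin{equation}\label{eq:sixY}
w\cdot(Y_-x_+\pm Y_+x_-),\qquad w\cdot(Y_+^2x_+\pm Y_-^2x_-)\,.
\end{equation}
A sextet flavon therefore gives a $\tau$-dependent direction in flavor space with only one coupling.

\subsection{Cubic contractions}

Let $x\sim\bm3$. The cubic monomials invariant under $B$ are $x_i^3$ and $x_1x_2x_3$. Imposing invariance under $A$ leaves two singlets $\bm1$,
\begin{equation}
C_1(x)=x_1^3+x_2^3+x_3^3,\qquad C_2(x)=x_1x_2x_3\,.
\end{equation}
The other six monomials have two $A$-invariant combinations, which form the unique cubic $\bm{2_{1,0}}$,
\begin{equation}
F_1(x)=x_1^2x_2+x_2^2x_3+x_3^2x_1,\qquad F_2(x)=x_1x_2^2+x_2x_3^2+x_3x_1^2\,.
\end{equation}
For a sextet, Eq.~\eqref{eq:C} forbids cubic singlets that contain both $x_+$ and $x_-$. Its cubic singlets are thus $C_b(x_+)+C_b(x_-)\sim\bm1$ and $C_b(x_+)-C_b(x_-)\sim\bm{1'}$, with $b=1,2$.

\section{Vacuum alignment and neutrino mass ratio from the EFG}\label{sec:ratio}

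We work in global $\mathcal N=1$ supersymmetry with the usual $U(1)_R$ symmetry~\cite{AF}. Flavons and Higgs fields have $R=0$, leptons have $R=1$ and driving fields have $R=2$. The superpotential is then linear in the driving fields, and their $F$-terms are equations for the flavons. These equations do not involve the K\"ahler potential. We neglect the Higgs VEVs and supersymmetry breaking in them.

\subsection{Alignment of triplet flavons}

Consider two flavons $\phi,\chi\sim\bm3$ and driving fields $D\sim\bm{2_{1,0}}$ and $X_{1,2}\sim\bm1$, all of weight zero. With the auxiliary charges given in section~\ref{sec:model}, the leading superpotential is
\begin{equation}\label{eq:W0}
\mathcal W_0=\frac{g_\phi}{\Lambda}\big[D_1F_2(\phi)+D_2F_1(\phi)\big]+\frac1\Lambda\sum_{a,b=1}^2g_{ab}X_aC_b(\chi)\,,
\end{equation}
where $\Lambda$ is the cutoff. For $g_\phi\neq0$ and $\det(g_{ab})\neq0$, the couplings drop out of the $F$-term equations:
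\begin{equation}
F_1(\phi)=F_2(\phi)=0,\qquad C_1(\chi)=C_2(\chi)=0\,.
\end{equation}

The equation $C_2=0$ makes one component of $\chi$ vanish, and $C_1=0$ makes the cubes of the other two opposite. In terms of the unit vectors $e_i$, there are nine directions,
\begin{equation}\label{eq:chi}
\chi\propto e_i-\omega^ke_j,\qquad i<j,\quad k=0,1,2\,.
\end{equation}
For $\phi$ we use $F_2-F_1=(\phi_1-\phi_2)(\phi_2-\phi_3)(\phi_3-\phi_1)$, so two components are equal. If they equal $u$ and the third is $v$, then $F_1=u(u^2+uv+v^2)$. This also gives nine directions,
\begin{equation}\label{eq:phi}
\phi\propto(0,0,1),\quad(1,1,\omega),\quad(1,1,\omega^2)\quad\text{and cyclic permutations}.
\end{equation}
These are the nine points, and the normals to nine of the twelve lines, of the classical Hesse configuration~\cite{Hesse}.

Define the angle $\alpha$ by $\cos\alpha=|\phi^\dagger\chi|/(|\phi||\chi|)$. For $\phi\propto e_l$ we have $\cos^2\alpha=|\chi_l|^2/|\chi|^2$. For the other six directions of $\phi$ we have $\cos^2\alpha=|1-\omega^n|^2/6$ with $n$ an integer. In every case,
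\begin{equation}\label{eq:angle}
\cos^2\alpha=0\quad\text{or}\quad\cos^2\alpha=\tfrac12\,.
\end{equation}
For each $\phi$, six of the nine directions of $\chi$ give the second value.

\subsection{Neutrino mass ratio}

Let the lepton doublets be $L\sim\bm{\bar3}$, and let two singlet neutrinos $N^c_{1,2}$ form a Dirac pair,
\begin{equation}\label{eq:Wnu}
\mathcal W_\nu=\frac{h_1}{\Lambda}N_1^c(L\cdot\phi)H_u+\frac{h_2}{\Lambda}N_2^c(L\cdot\chi)H_u+MN_1^cN_2^c\,.
\end{equation}
The seesaw formula gives a matrix of the form studied in Ref.~\cite{Gavela},
\begin{equation}\label{eq:Mnu}
M_\nu=-\frac{h_1h_2v_u^2}{M\Lambda^2}\left(\phi\chi^T+\chi\phi^T\right).
\end{equation}
Since $\Delta(27)$ acts irreducibly on $L$ and leaves $\tau$ fixed, the leading K\"ahler metric of $L$ is proportional to the unit matrix. The neutrino masses are therefore the singular values of $M_\nu$, up to a common factor.

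Rephase $\chi$ so that $\phi^\dagger\chi\geq0$. A unitary transformation then brings the two vectors to $\phi=|\phi|(1,0,0)^T$ and $\chi=|\chi|(\cos\alpha,\sin\alpha,0)^T$. The bracket in Eq.~\eqref{eq:Mnu} becomes real, with eigenvalues $0$ and $|\phi||\chi|(\cos\alpha\pm1)$.

By Eq.~\eqref{eq:angle}, a vacuum with $\phi,\chi\neq0$ has one of only two spectra. Either the two massive neutrinos are degenerate, or
\begin{equation}\label{eq:ratio}
m_1:m_2:m_3=0:(\sqrt2-1):(\sqrt2+1),\qquad \frac{\Delta m^2_{21}}{\Delta m^2_{31}}=17-12\sqrt2\simeq0.029437\,.
\end{equation}
This is exactly Eq.~\eqref{eq:emp}. It does not depend on the couplings, on the sizes of the VEVs or on $\tau$. The JUNO values $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\,\text{eV}^2$ and $\Delta m^2_{31}=2.509^{+0.027}_{-0.025}\times10^{-3}\,\text{eV}^2$~\cite{JUNO} give the ratio $0.02945\pm0.00044$, with errors added in quadrature.

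\section{A four-parameter model based on the EFG $\Delta(27)\rtimes S_3$}\label{sec:model}

The fields are listed in table~\ref{tab:fields}. Two sextets $\Sigma$ and $\Theta$ generate the muon and tau masses. The flavons $\xi$, $\zeta$ and $w$ serve only to fix the modulus.

Each of the seven flavon multiplets $\Phi$ has its own auxiliary symmetry $\Phi\to e^{i\pi/3}\Phi$, and we denote its charge by $q_\Phi$. The lepton doublets have charge $q_L=-(q_\phi+q_\chi)/2$, so the auxiliary group is $Z_{12}^2\times Z_6^5$. The Higgs doublets are neutral singlets of weight zero. These charges fix the degree of every holomorphic operator in each flavon modulo six.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Lepton&$L$&$E^c_e$&$E^c_\mu$&$E^c_\tau$&$N_1^c$&$N_2^c$\\\hline
EFG&$\bm{\bar3}$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$\\
Charge&$q_L$&$-q_L-q_\chi$&$-q_L-q_\Sigma$&$-q_L-q_\Theta$&$-q_L-q_\phi$&$-q_L-q_\chi$\\\hline
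\end{tabular}\\[2mm]
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
Flavon&$\phi$&$\chi$&$\Sigma$&$\Theta$&$\xi$&$\zeta$&$w$\\\hline
EFG&$\bm3$&$\bm3$&$\bm6$&$\bm6$&$\bm{2_{1,0}}$&$\bm{2_0}$&$\bm{\bar3}$\\\hline
\end{tabular}\\[2mm]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Driving field&$D$&$X_{1,2}$&$X^\Sigma_{1,2},\ \tilde X^\Sigma_{1,2}$&$X^\Theta_{1,2},\ \tilde X^\Theta_{1,2}$&$X_\xi$&$X_\zeta$\\\hline
EFG&$\bm{2_{1,0}}$&$\bm1$&$\bm1,\ \bm{1'}$&$\bm1,\ \bm{1'}$&$\bm{1'}$&$\bm{1'}$\\
Charge&$-3q_\phi$&$-3q_\chi$&$-3q_\Sigma$&$-3q_\Theta$&$-3q_\xi$&$-3q_\zeta$\\\hline
\end{tabular}\\[2mm]
\begin{tabular}{|c|c|c|c|c|c|}\hline
Driving field&$O_1$&$O_2$&$O_3$&$R_{1,2}$&$V_{1,\dots,7}$\\\hline
EFG&$\bm1$&$\bm{1'}$&$\bm{1'}$&$\bm{1'}$&$\bm1$\\
Charge&$-q_w-q_\xi-q_\phi$&$-q_w-q_\zeta-q_\Theta$&$-q_w-q_\Sigma$&$0$&$0$\\\hline
\end{tabular}
\caption{\label{tab:fields}Field content. The modular weight is 2 for $E^c_\mu$, 4 for $E^c_\tau$ and $O_3$, and 0 for all other fields.}
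\end{table}

The leading lepton superpotential is $\mathcal W_\nu+\mathcal W_l$, with $\mathcal W_\nu$ from Eq.~\eqref{eq:Wnu}. By Eq.~\eqref{eq:sixY},
\begin{equation}\label{eq:Wl}
\mathcal W_l=\frac{H_d}{\Lambda}\,L\cdot\Big[y_eE^c_e\,\chi+y_\mu E^c_\mu\,(Y_-\Sigma_++Y_+\Sigma_-)+y_\tau E^c_\tau\,(Y_+^2\Theta_++Y_-^2\Theta_-)\Big].
\end{equation}
In units $\Lambda=1$, the most general leading driving superpotential is
\begin{align}
\mathcal W_d={}&\mathcal W_0+\sum_{x=\Sigma,\Theta}\sum_{a,b=1}^2\Big\{g^x_{ab}X^x_a\big[C_b(x_+)+C_b(x_-)\big]+\tilde g^x_{ab}\tilde X^x_a\big[C_b(x_+)-C_b(x_-)\big]\Big\}\nonumber\\
&+g_\xi X_\xi(\xi_1^3-\xi_2^3)+g_\zeta X_\zeta(\zeta_+^3-\zeta_-^3)\nonumber\\
&+g_1O_1\big[\xi_1(w_1\phi_3+w_2\phi_1+w_3\phi_2)+\xi_2(w_1\phi_2+w_2\phi_3+w_3\phi_1)\big]\nonumber\\
&+g_2O_2\,w\cdot(\zeta_+\Theta_--\zeta_-\Theta_+)+g_3O_3\,w\cdot(Y_+^2\Sigma_+-Y_-^2\Sigma_-)\nonumber\\
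&+\sum_{a=1}^2R_aI'_a+\sum_{a=1}^7V_a(I_a-\mu_a^2)\,.\label{eq:Wd}
\end{align}
Here $I_a$ is an arbitrary linear combination of all singlets $\bm1$ of degree six in a single flavon multiplet, summed over the multiplets. The $I'_a$ are defined in the same way with singlets $\bm{1'}$. All couplings are generic complex numbers.

\subsection{Vacuum of the flavons and the modulus}\label{sec:vac}

We now show that $\mathcal W_d$ has a supersymmetric vacuum with vanishing driving fields and
\begin{align}
\phi&=v_\phi(0,0,1), & \chi&=v_\chi(0,1,-1), & w&=v_w(1,-1,-3),\nonumber\\
\Sigma_+&=v_\Sigma(-1,0,\omega^2), & \Sigma_-&=v_\Sigma(1,0,-\omega), & \xi&=v_\xi(1,1),\nonumber\\
\Theta_+&=v_\Theta\,\omega^2(0,1,-1), & \Theta_-&=v_\Theta(1,-1,0), & (\zeta_+,\zeta_-)&=v_\zeta(1,\omega).\label{eq:vev}
\end{align}
The $F$-terms of the flavons and of $\tau$ vanish with the driving fields. The remaining equations are solved in five steps.

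\paragraph{(i) Directions.} The fields $X^x_a$ and $\tilde X^x_a$ impose $C_b(x_\pm)=0$. Thus $\Sigma_\pm$ and $\Theta_\pm$, like $\chi$, must point along directions in Eq.~\eqref{eq:chi}, and $\phi$ along a direction in Eq.~\eqref{eq:phi}. The fields $X_\xi$ and $X_\zeta$ impose $\xi_1^3=\xi_2^3$ and $\zeta_+^3=\zeta_-^3$. The VEVs in Eq.~\eqref{eq:vev} satisfy all of these conditions.

\paragraph{(ii) Relative normalization within the sextets.} Only the sextets contribute to $I'_a$. Indeed, a singlet $\bm{1'}$ built from one triplet is an antisymmetric polynomial, and the three exponents of each of its monomials are congruent modulo 3. Its degree is therefore at least $0+3+6=9$. The doublets give $\xi_1^6-\xi_2^6$ and $\zeta_+^6-\zeta_-^6$, which vanish by step (i).

For each sextet write $x_\pm=\lambda_\pm p_\pm$, where $p_\pm$ are the numerical vectors in Eq.~\eqref{eq:vev}. By Eq.~\eqref{eq:C}, a sextic singlet is a combination of $\lambda_+^6$, $\lambda_+^3\lambda_-^3$ and $\lambda_-^6$. The element $TST$ acts as $(x_+,x_-)\to(\omega P_{13}x_-,\omega^2P_{13}x_+)$. Moreover $P_{13}p_-=\sigma\omega p_+$ and $P_{13}p_+=\sigma\omega^2p_-$, with $\sigma=1$ for $\Sigma$ and $\sigma=-1$ for $\Theta$. Hence $TST$ sends $\lambda_\pm^3\to\sigma\lambda_\mp^3$.

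A singlet $\bm{1'}$ is odd under $TST$, so it is a multiple of $\lambda_+^6-\lambda_-^6$. The multiple is nonzero for $\sum_i(x_{+i}^6-x_{-i}^6)$. For generic couplings, the two equations $I'_a=0$ thus give $\lambda_+^6=\lambda_-^6$ for both sextets. We take the roots $\lambda_+=\lambda_-$.

\paragraph{(iii) Direction of $w$.} The fields $O_1$ and $O_2$ impose $w_1+w_2=0$ and $w_1-2w_2+w_3=0$. Hence $w\propto(1,-1,-3)$.

\paragraph{(iv) Modulus.} The field $O_3$ imposes
\begin{equation}\label{eq:zvac}
z^2=\frac{w\cdot\Sigma_-}{w\cdot\Sigma_+}=-\frac{1+3\omega}{1+3\omega^2}=\frac{13+3\sqrt3\,i}{14}\,.
\end{equation}
By Eq.~\eqref{eq:z}, there is a solution on the imaginary axis with $\cos2\vartheta=13/14$, that is $\vartheta\simeq10.89^\circ$. With Eq.~\eqref{eq:q} we obtain
\begin{equation}\label{eq:tau}
Y_2/Y_1=\sqrt{28}-\sqrt{27},\qquad \tau\simeq1.585\,i\,.
\end{equation}
No coupling constant enters this value.

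\paragraph{(v) Sizes of the VEVs.} The fields $V_a$ give seven linear equations $\sum_\Phi G_{a\Phi}v_\Phi^6=\mu_a^2$. For each multiplet, the sum of the sixth powers of its components is an invariant that is nonzero on Eq.~\eqref{eq:vev}. The entries $G_{a\Phi}$ are therefore independent generic numbers, and there is a unique solution for the $v_\Phi^6$, all of them nonzero. For couplings of order one and comparable $\mu_a$, the VEVs have a common size $\epsilon\equiv|v_\Phi|/\Lambda\sim|\mu_a/\Lambda|^{1/3}$.

\medskip
Appendix~\ref{app:iso} shows that this vacuum has no flat direction and survives the higher order corrections. Other roots in steps (i), (ii) and (iv) give other vacua of the same energy. Selecting Eqs.~\eqref{eq:vev} and \eqref{eq:tau} among them is a discrete input of the model.

\subsection{Lepton masses and mixing}

In this vacuum the neutrino mass matrix is, up to an overall phase,
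\begin{equation}
M_\nu=m_0\begin{pmatrix}0&0&0\\0&0&1\\0&1&-2\end{pmatrix},\qquad m_0=\left|\frac{h_1h_2v_u^2v_\phi v_\chi}{M\Lambda^2}\right|.
\end{equation}
Let $s=\sin(\pi/8)$ and $c=\cos(\pi/8)$. The matrix $U_\nu$ with columns
\begin{equation}
u_1=(1,0,0)^T,\qquad u_2=(0,c,s)^T,\qquad u_3=i(0,-s,c)^T
\end{equation}
satisfies $U_\nu^TM_\nu U_\nu=m_0\,\text{diag}(0,\sqrt2-1,\sqrt2+1)$.

By Eq.~\eqref{eq:Wl}, the muon row of the charged lepton mass matrix is proportional to $(z-1,\,0,\,\omega^2-\omega z)$. The tau row is proportional to $(1,\,\omega^2z^2-1,\,-\omega^2z^2)$. Eqs.~\eqref{eq:zvac} and \eqref{eq:tau} give
\begin{equation}
g\equiv\frac{z-1}{\omega z-\omega^2}=\frac{2Y_2}{\sqrt3\,Y_1-Y_2}=\frac{\sqrt{21}-4}{5},\qquad -\omega^2z^2=\frac{2+i\sqrt3}{2-i\sqrt3}\,.
\end{equation}
In the convention $E^cM_lL$ we thus have
\begin{equation}\label{eq:Ml}
M_l=\text{diag}(a_e,a_\mu,a_\tau)\begin{pmatrix}0&1&-1\\ g&0&-1\\ 2-i\sqrt3&-4&2+i\sqrt3\end{pmatrix}.
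\end{equation}
The $a_\ell$ can be made positive by rephasing the $E^c_\ell$. The only parameters in $M_l$ and $M_\nu$ are therefore $a_e\ll a_\mu\ll a_\tau$ and $m_0$.

Denote the rows of the last matrix in Eq.~\eqref{eq:Ml} by $r_\ell^T$, and let $n_\ell$ be the normalized eigenvectors of $\mathcal H=\sum_\ell a_\ell^2r_\ell r_\ell^\dagger=(M_l^\dagger M_l)^*$. The lepton mixing matrix is $U_{\ell i}=n_\ell^Tu_i$. For hierarchical masses, $n_\tau$ is parallel to $r_\tau$, and $n_e$ is orthogonal to both $r_\mu$ and $r_\tau$:
\begin{equation}\label{eq:n}
n_\tau=\frac{r_\tau}{\sqrt{30}},\qquad n_e=\frac{(1,f,g)^T}{\sqrt N},\qquad f=\frac{1+g}{2}+\frac{i\sqrt3}{4}(1-g)\,.
\end{equation}
Using $5g^2+8g=1$ and $g\simeq0.116515$, we find
\begin{equation}
|f|^2=\frac{21-23g}{40}\simeq0.458004,\qquad N=1+|f|^2+g^2=\frac{69-87g}{40}\simeq1.471580\,.
\end{equation}

The first row of $U$ is $\big(1,\ cf+sg,\ i(cg-sf)\big)/\sqrt N$, which gives
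\begin{align}
\sin^2\theta_{13}&=\frac{N-1}{2N}-\frac{\sqrt2\,(|f|^2+g)}{4N}\simeq0.02220,\label{eq:13}\\
\sin^2\theta_{12}&=1-\frac{1}{N\cos^2\theta_{13}}\simeq0.3050\,.\label{eq:12}
\end{align}
The third row and the Jarlskog invariant $J=\Im(U_{\tau1}U_{e2}U^*_{\tau2}U^*_{e1})$ satisfy
\begin{equation}
|U_{\tau1}|^2=\frac7{30},\qquad |U_{\tau3}|^2=\frac{46+7\sqrt2}{120},\qquad J=-\frac{\sqrt6\,(7-39g)}{480N}\simeq-0.00852\,.
\end{equation}
In the standard parametrization these values correspond to $\sin^2\theta_{23}\simeq0.5236$, $\cos\delta_{CP}\simeq-0.967$ and $\sin\delta_{CP}\simeq-0.254$.

The finite muon mass is included exactly in Appendix~\ref{app:diag}. It leaves Eqs.~\eqref{eq:13} and \eqref{eq:12} unchanged and leads to
\begin{equation}\label{eq:23}
\sin^2\theta_{23}\simeq0.522,\qquad \delta_{CP}\simeq195^\circ .
\end{equation}
The electron mass changes the entries of $U$ by less than $10^{-4}$. The directions obtained by $x_\pm\to x_\mp^*$ for $x=\Sigma,\Theta,\zeta$ also define a vacuum, in which the CP phases have the opposite sign.

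\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Observable&Model&NuFIT 7.0, $1\sigma$~\cite{NuFIT}&Capozzi et al., $1\sigma$~\cite{Bari}\\\hline
$\sin^2\theta_{12}$&0.3050&0.2984--0.3093&0.2993--0.3104\\
$\sin^2\theta_{13}$&0.02220&0.02183--0.02292&0.02162--0.02273\\
$\sin^2\theta_{23}$&0.522&0.465--0.556&0.470--0.538\\
$\delta_{CP}$&$195^\circ$&$169^\circ$--$231^\circ$&$189^\circ$--$242^\circ$\\
$\Delta m^2_{21}/10^{-5}\,\text{eV}^2$&7.416&7.382--7.522&7.386--7.538\\
$\Delta m^2_{31}/10^{-3}\,\text{eV}^2$&2.519&2.499--2.529&2.496--2.523\\\hline
\end{tabular}
\caption{\label{tab:data}The model at $m_0=20.79$ meV, compared with the global fits for NO. The NuFIT column is the variant ``with ATM-IC23''. In the variant ``with ATM-tables'', $\sin^2\theta_{23}=0.522$ is outside the $1\sigma$ range 0.465--0.505 and inside the $3\sigma$ range 0.442--0.579.}
\end{table}

Once the $a_\ell$ reproduce the charged lepton masses, only $m_0$ remains free. For $m_0=20.79$ meV, all six oscillation parameters fall in the $1\sigma$ ranges of table~\ref{tab:data}. The neutrino masses are then
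\begin{equation}
m_1=0,\qquad m_2\simeq8.61\ \text{meV},\qquad m_3\simeq50.2\ \text{meV},\qquad \sum_im_i\simeq58.8\ \text{meV}.
\end{equation}
The physical Majorana phase and the effective mass in neutrinoless double beta decay are
\begin{equation}
\alpha_{21}-\alpha_{31}=\arg\frac{U_{e2}^2}{U_{e3}^2}-2\delta_{CP}\simeq107^\circ,\qquad m_{\beta\beta}=\frac{2g|f-g|}{N}\,m_0\simeq1.92\ \text{meV}.
\end{equation}

The mixing angles are not very sensitive to the modulus. For any $z=e^{i\vartheta}$, Eqs.~\eqref{eq:13} and \eqref{eq:12} hold with
\begin{equation}
g=\frac{\sin(\vartheta/2)}{\sin(\pi/3-\vartheta/2)},\qquad f=\frac{1+g}{2}+\frac i2(1-g)\tan\Big(\frac\pi6+\vartheta\Big),\qquad N=1+|f|^2+g^2 .
\end{equation}
At $\vartheta=10^\circ$ and $11.5^\circ$, the pair $(\sin^2\theta_{13},\sin^2\theta_{12})$ is $(0.0229,\,0.298)$ and $(0.0217,\,0.310)$ respectively.

\subsection{K\"ahler potential and higher order corrections}

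Terms linear in a flavon cannot appear in the K\"ahler metric of $L$, because every flavon carries an auxiliary charge. The metric is therefore proportional to $1+\delta K$, with operator norm $\kappa=\|\delta K\|=\mathcal O(\epsilon^2)$. Canonical normalization multiplies each singular value of $M_\nu$ by a factor between $(1+\kappa)^{-1}$ and $(1-\kappa)^{-1}$. Hence $m_1$ stays zero, and
\begin{equation}\label{eq:bound}
\left(\frac{1-\kappa}{1+\kappa}\right)^2\leq\frac{\Delta m^2_{21}/\Delta m^2_{31}}{17-12\sqrt2}\leq\left(\frac{1+\kappa}{1-\kappa}\right)^2 .
\end{equation}
Both lepton spectra are hierarchical, so $U$ changes by $\mathcal O(\kappa)$. Supersymmetric running only renormalizes wave functions and can be included in $\delta K$.

Kinetic mixing among the $E^c_\ell$ is also $\mathcal O(\epsilon^2)$. It can be removed by a triangular field redefinition that adds only lighter rows of $M_l$ to heavier ones. Its effect on $U$ is thus further suppressed by charged lepton mass ratios. The metric of the $N^c_i$ drops out of the seesaw formula.

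There are three kinds of superpotential corrections:
\begin{itemize}
\item Each term above can be multiplied by six more flavons, which is a relative correction of order $\epsilon^6$.
\item The entries $N_1^cN_1^c$ and $N_2^cN_2^c$ first arise from $\phi\chi^5$ and $\phi^5\chi$. Their size relative to $M$ is $\epsilon^6\Lambda/M$.
\item The Weinberg operator $LL\phi\chi H_uH_u/\Lambda^3$ is smaller than the seesaw term by $M/(h_1h_2\Lambda)$.
\end{itemize}

The tau Yukawa coupling is of first order in the flavons, so $\epsilon\simeq0.03$ suffices for $\tan\beta\simeq3$ and couplings of order one. The value of $m_0$ then requires $M\sim10^{12}$ GeV. For $\Lambda\sim10^{16}$ GeV, the superpotential corrections are at most of order $10^{-4}$, and $\kappa\sim10^{-3}$. With $\kappa=10^{-3}$, Eq.~\eqref{eq:bound} limits the shift of the ratio of the splittings to $0.4\%$, which is below the present experimental error.

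\section{Conclusion and outlook}\label{sec:concl}

We have shown that cubic driving terms of the EFG $\Delta(27)\rtimes S_3$ allow only the angles $45^\circ$ and $90^\circ$ between two triplet flavons. With a Dirac pair of right-handed neutrinos, every vacuum with three distinct neutrino masses has $m_1=0$ and $\Delta m^2_{21}/\Delta m^2_{31}=17-12\sqrt2$ at leading order. This gives a symmetry origin to the empirical relation in Eq.~\eqref{eq:emp}. The traditional flavor symmetry is needed twice: it aligns the flavons, and it fixes the K\"ahler metric in which their angle is measured.

We have embedded this mechanism in a model whose flavons and modulus are all stabilized for generic couplings. Its lepton mass matrices have four real parameters. This compares with eight in the earlier model with the same group~\cite{LD}, and with five in the most economical eclectic model known to us~\cite{Tp}, both of which assume their vacuum. The model would be excluded by inverted ordering, by $\theta_{23}$ in the first octant, by nearly maximal CP violation, or by a violation of Eq.~\eqref{eq:ratio} beyond the corrections estimated above.

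The reduction in parameters has a cost. The flavon sector and the auxiliary group are much larger than in Ref.~\cite{LD}, and the charged lepton mass hierarchy is put into the couplings. The directions of the sextets and the fields that fix $\tau$ were chosen among many discrete possibilities with the data in view. The present agreement of the mixing parameters is therefore not independent evidence for the model. The mass ratio does not depend on those choices. It remains open whether supersymmetry breaking can select the vacuum used here, and whether a smaller sector can fix the same modulus.

\appendix

\section{Isolation of the vacuum}\label{app:iso}

There are 25 flavon components and one modulus, and there are 26 driving field components. Let $\mathcal J$ be the $26\times26$ Jacobian of the driving field $F$-terms at the vacuum. We order the equations and the local coordinates according to the steps of section~\ref{sec:vac}. The equations of each step vanish identically in the variables of the later steps once that step and the earlier ones are solved. Hence $\mathcal J$ is block triangular, and it suffices to check its diagonal blocks.

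\begin{itemize}
\item[(i)] There are 14 direction variables. At $(0,0,1)$ we have $\nabla F_1=(1,0,0)$ and $\nabla F_2=(0,1,0)$. At $(0,1,-1)$ we have $\nabla C_1=(0,3,3)$ and $\nabla C_2=(-1,0,0)$. Each pair is linearly independent, and the other directions in Eq.~\eqref{eq:chi} are images of $(0,1,-1)$ under $\Delta(27)$. The roots for $\xi_2/\xi_1$ and $\zeta_-/\zeta_+$ are simple.
\item[(ii)] The two ratios $\lambda_+/\lambda_-$ are simple roots of $(\lambda_+/\lambda_-)^6=1$.
\item[(iii)] The two direction variables of $w$ obey two independent linear equations.
\item[(iv)] The root of Eq.~\eqref{eq:zvac} is simple, since $z\neq0$ and $dz/d\tau\neq0$.
\item[(v)] The block $6G_{a\Phi}v_\Phi^5$ for the seven sizes is invertible.
\end{itemize}

Thus $\det\mathcal J\neq0$. The $F$-terms of the flavons and of $\tau$ then force the driving fields to vanish. The supersymmetric mass matrix has off-diagonal blocks $\mathcal J$ and $\mathcal J^T$ and vanishing diagonal blocks, so all 52 chiral multiplets are massive.

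To include higher orders, rescale the flavons by $\epsilon\Lambda$ and divide each equation by its leading power of $\epsilon$. The omitted operators then perturb the equations at order $\epsilon^6$. By the implicit function theorem, the vacuum persists for small $\epsilon$, and the directions and $\tau$ move by $\mathcal O(\epsilon^6)$.

\section{Diagonalization of the charged lepton mass matrix}\label{app:diag}

We first set $a_e=0$ and write $\mathcal H_0=a_\mu^2r_\mu r_\mu^\dagger+a_\tau^2r_\tau r_\tau^\dagger$. The vector $n_e$ of Eq.~\eqref{eq:n} is its exact null vector. Define
\begin{equation}
p=r_\mu^\dagger r_\tau=-2(1-g)-i\sqrt3(1+g),\qquad \gamma=\frac{|p|^2}{|r_\mu|^2|r_\tau|^2}\simeq0.22567\,.
\end{equation}
Inserting $n_\tau\propto r_\tau+k\,p\,r_\mu/|r_\mu|^2$ into the eigenvalue equation gives
\begin{equation}
a_\tau^2|r_\tau|^2=\frac{m_\tau^2}{1+k\gamma},\qquad a_\mu^2|r_\mu|^2=\frac{k\,m_\tau^2}{1+k}\,.
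\end{equation}
The product of the two nonzero eigenvalues is $a_\mu^2a_\tau^2|r_\mu|^2|r_\tau|^2(1-\gamma)$. Therefore
\begin{equation}
\frac{m_\mu^2}{m_\tau^2}=\frac{k(1-\gamma)}{(1+k)(1+k\gamma)}\,.
\end{equation}
We use the ratios $m_\mu/m_\tau=0.05876$ and $m_e/m_\mu=0.004737$ quoted in Ref.~\cite{LD}. The root with $a_\mu\ll a_\tau$ is $k\simeq0.004484$, so
\begin{equation}
n_\tau\propto(1.99909-1.73305\,i,\ -4,\ 2.00782+1.74061\,i)^T .
\end{equation}
This gives $|U_{\tau1}|^2\simeq0.2329$, $|U_{\tau3}|^2\simeq0.4674$ and $J\simeq-0.00858$, from which Eq.~\eqref{eq:23} follows.

Now restore the electron mass, $\mathcal H=\mathcal H_0+bb^\dagger$ with $b=a_er_e$. Split $b$ and the lightest eigenvector $n$ into components $b_0,n_0$ along the null vector of $\mathcal H_0$ and components $b_\perp,n_\perp$ orthogonal to it. The eigenvalue equation reads
\begin{equation}
b_0\,(b^\dagger n)=m_e^2n_0,\qquad(\mathcal H_0-m_e^2)\,n_\perp=-b_\perp(b^\dagger n)\,.
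\end{equation}
Let $\lambda_\mu\simeq m_\mu^2$ be the smaller nonzero eigenvalue of $\mathcal H_0$. Since $|b_\perp|^2/|b_0|^2=2N/|f-g|^2-1\simeq7.62$, we obtain
\begin{equation}
\frac{|n_\perp|}{|n_0|}\leq\frac{m_e^2}{\lambda_\mu-m_e^2}\,\frac{|b_\perp|}{|b_0|}<7\times10^{-5}.
\end{equation}
The change in $n_\tau$ is of order $|b|^2/m_\tau^2<10^{-6}$.

\end{document}
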